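\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\occ}{\ensuremath{\mathrm{occ}}}
\newcommand{\rev}[1]{\ensuremath{\mathrm{rev}(#1)}}
\newcommand{\cut}[1]{\ensuremath{\mathrm{cut}(#1)}}

\begin{document}

\begin{frontmatter}

\title{A Simple Proof of the Time-Space Trade-Offs for\\
Lempel--Ziv Compressed Indexing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{compressed index} stores a string in space close to its compressed
size and lists the occurrences of any query pattern. Bille, Ettienne,
G{\o}rtz and Vildh{\o}j proved four time-space trade-offs for indexes based on
Lempel--Ziv 1977 compression, among them
\begin{itemize}
\item $O(m+\occ\lg\lg n)$ time in $O(z\lg(n/z)\lg\lg z)$ space, for alphabets
of constant size, and
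\item $O(m+\occ(\lg\lg n+\lg^\epsilon z))$ time in
$O(z(\lg(n/z)+\lg^\epsilon z))$ space, for integer alphabets.
\end{itemize}
Here the string has length $n$ and $z$ phrases, the pattern has length $m$ and
$\occ$ occurrences, and $\epsilon>0$ is any constant. We give a simpler proof
of all four. It keeps a separate small index for each power-of-two range of
pattern lengths. A long pattern then has to be cut in only one place, and its
occurrences across phrase borders are found with two ordinary trie searches
and one range query. The proof needs no weak prefix search, no grammar and no
batched verification.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In \emph{compressed indexing} we are given a string $S$ in advance and must
store it so that the occurrences of a pattern $P$ can later be listed quickly.
The space should be comparable to the size of a compressed encoding of $S$.
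The encoding considered here is the Lempel--Ziv 1977 parse (LZ77)~\cite{ZL},
which divides $S$ into phrases that are copied from earlier text. We write
$n=|S|$ and $m=|P|$, and we let $z$ be the number of phrases and $\occ$ the
number of occurrences of $P$ in $S$.

K\"arkk\"ainen and Ukkonen~\cite{KU} gave the basic method. To find the
occurrences that contain the end of a phrase, they cut $P$ in every possible
place, search for the two parts in two tries, and combine the answers by a
range query. The remaining occurrences are copies of these. For constant
alphabets, Gagie et al.~\cite{GGKNP} reached $O(m\lg m+\occ\lg\lg n)$ time in
$O(z\lg(n/z))$ space. Bille et al.~\cite{BEGV} lowered the first term to
$O(m)$ by trying only one cut in every $\tau$, for a parameter $\tau$. This
still leaves too many cuts to read the pattern once for each. They therefore
develop a batched form of weak prefix search, and they remove its false
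positives by a batched verification that computes fingerprints of substrings
of $S$ from a balanced grammar.

Christiansen and Ettienne~\cite{CE} and Christiansen et al.~\cite{CEKNP}
reduced the number of cuts to $O(\lg m)$ and improved several of the bounds.
Later work reduced the space~\cite{KNO} and the construction
space~\cite{Kos}. These indexes retain weak prefix search and add a locally
consistent hierarchical parsing of both text and pattern.

\subsection{Our Results}

We give a new proof of the main theorem of Bille et al.

\begin{theorem}[{\cite[Thm.~1]{BEGV}}]\label{thm:main}
Let $\epsilon>0$ be a constant. Every string of length $n$ with $z$ LZ77
phrases has indexes that report the $\occ$ occurrences of a pattern of length
$m$ within the following bounds. If the alphabet has constant size:
\begin{enumerate}
\item[(i)] time $O(m+\occ\lg\lg n)$ and space $O(z\lg(n/z)\lg\lg z)$;
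\item[(ii)] time
$O(m(1+\frac{\lg^\epsilon z}{\lg(n/z)})+\occ(\lg\lg n+\lg^\epsilon z))$ and
space $O(z\lg(n/z))$.
\end{enumerate}
If the characters are integers bounded by a polynomial in $n$:
\begin{enumerate}
\item[(iii)] time
$O(m(1+\frac{\lg^\epsilon z}{\lg(n/z)})+\occ(\lg\lg n+\lg^\epsilon z))$ and
space $O(z(\lg(n/z)+\lg\lg z))$;
\item[(iv)] time $O(m+\occ(\lg\lg n+\lg^\epsilon z))$ and space
$O(z(\lg(n/z)+\lg^\epsilon z))$.
\end{enumerate}
\end{theorem}

The bounds hold in the worst case and the answers are always correct. Our
proof makes no use of the restriction to constant alphabets, so (iii) comes
for free with (ii).

The idea is to spend the factor $\lg(n/z)$ in the space on knowing the pattern
length. If $d/2<m\le d$, only the text within distance $O(d)$ of the phrase
ends has to be searched. This text, the \emph{kernel}, has length
$O(\min\{zd,n\})$. Because the pattern is long, it suffices to index an
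$O(1/d)$ fraction of the kernel's positions, and these can be chosen so that
the pattern itself tells us where to cut it. Over all powers of two $d$ we
index $O(z\lg(n/z))$ positions.

With a single cut there is time to walk down each trie and compare the result
with the pattern character by character. This removes weak prefix search, the
verification procedure, fingerprint queries on the compressed text, and the
grammar. Their place is taken by one elementary sampling argument
(Sec.~\ref{sec:anchors}), which involves no hierarchy of parses. The only
results we use without proof are perfect hashing, predecessor search and
planar range reporting.

The ingredients have earlier sources. Kernels are the basis of hybrid
indexes~\cite{FGHP,GP}. Our cut is a minimizer~\cite{SWA,RHHMY}. Grabowski and
Raniszewski~\cite{GR} sampled suffix arrays with minimizers, and Loukides and
Pissis~\cite{LP} indexed long patterns with one cut, two tries and a grid. The
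closest result to our Lemma~\ref{lem:search} is the worst-case version of that
index by Ayad et al.~\cite{ALP}, which builds on partitioning sets. The random
order and the handling of periodic text in Lemma~\ref{lem:anchors} adapt ideas
of Kociumaka et al.~\cite{KRRW} and of Kempa and Kociumaka~\cite{KK19}, who
have also restricted such samples to the surroundings of phrase
ends~\cite{KK20,KK23}. Lemma~\ref{lem:extract} is a form of the block graph of
Gagie et al.~\cite{GGP}. Short patterns and copied occurrences are handled
essentially as in~\cite{BEGV} and~\cite{KU}. What we add is the observation
that one such index per kernel gives all of Thm.~\ref{thm:main}, and a short
direct analysis of that index.

\section{Preliminaries}

We work on a word RAM with words of $\Theta(\lg n)$ bits and count space in
words. In all bounds $\lg x$ means $\max\{1,\log_2x\}$. Characters are
nonnegative integers of size $n^{O(1)}$, and $\#$ and $\$$ are two characters
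that appear in neither $S$ nor $P$. We assume $n\ge2$ and $1\le m\le n$. A
static set of $O(\lg n)$-bit keys can be stored in linear space so that
lookups take $O(1)$ time~\cite{FKS} and predecessor and successor queries take
$O(\lg\lg n)$ time~\cite{Wil}, both in the worst case.

We write $X[i,j]$ for $X[i]\cdots X[j]$ and $\rev{X}$ for $X$ read backwards.
A positive integer $p$ is a \emph{period} of $X$ if $X[x]=X[x+p]$ whenever
both sides are defined.

\begin{lemma}\label{lem:period}
If $X$ has period $p$, and a substring of $X$ of length at least $p+q$ has
period $q$, then $X$ has period $q$.
\end{lemma}
\begin{proof}
Whether $X[x]=X[x+q]$ depends only on $x\bmod p$, and the equality holds for
$p$ consecutive values of $x$.
\end{proof}

\subsection{Compact Tries}

We search tries in the standard way of Morrison~\cite{Mor}.

\begin{lemma}\label{lem:trie}
For a set of $k$ strings there is a structure of size $O(k)$ that finds the
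interval of lexicographic ranks of the strings with a given prefix $Q$. A
query takes $O(1+|Q|)$ time, plus the time to read a prefix of length at most
$|Q|$ of one of the strings.
\end{lemma}
\begin{proof}
End each string with $\$$ and form the compact trie. Each vertex stores its
string depth, the rank interval of its leaves, and a dictionary of the first
characters of its outgoing edges. Start at the root. While the string depth
$x$ is less than $|Q|$, follow the edge for $Q[x+1]$, and return the empty
interval if there is none. If some string has prefix $Q$, the descent follows
its path and stops at the vertex whose leaves are exactly the strings with
prefix $Q$. So we compare $Q$ with the beginning of one string below the final
vertex. We return the interval of the vertex if they agree, and the empty
interval otherwise.
\end{proof}

\subsection{Karp--Rabin Fingerprints}

We need fingerprints~\cite{KR} only for a sliding window of fixed length.

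\begin{lemma}\label{lem:kr}
Let $T$ have length $N=O(n)$ and let $k\le N$. There is a function $\phi$ from
strings of length $k$ to $O(\lg n)$-bit integers, described by $O(1)$ words,
that is injective on the length-$k$ substrings of $T$. It can be evaluated on
all length-$k$ substrings of $P$ in $O(m)$ total time.
\end{lemma}
\begin{proof}
Take a prime $\rho=n^{O(1)}$ larger than $N^3$ and than every character, and
let $\phi(X)=\sum_{i}X[i]r^{k-i}\bmod\rho$. Two different strings collide for
fewer than $k$ residues $r$. There are fewer than $N^2/2$ pairs of substrings,
so at least half of the residues give no collision. Given $r^k\bmod\rho$, the
window is advanced in constant time.
\end{proof}

\subsection{Range Reporting}

A range reporting query asks for the stored points in an axis-parallel
rectangle.

\begin{lemma}[Chan et al.~\cite{CLP}]\label{lem:range}
Consider $k$ points in $\{1,\ldots,k\}^2$, no two in the same row or column. A
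query that reports $h$ points can be answered in $O((1+h)\lg\lg k)$ time with
$O(k\lg\lg k)$ space, or in $O((1+h)\lg^\epsilon k)$ time with $O(k)$ space.
\end{lemma}

Our inputs are multisets of $k=O(z)$ points with coordinates in $O(n)$. We
replace coordinates by ranks, breaking ties arbitrarily, and translate each
rectangle by predecessor and successor queries. This gives space $O(ks)$ and
time $O((1+h)t)$, where
\begin{equation}\label{eq:st}
(s,t)=(\lg\lg z,\ \lg\lg n)\qquad\text{or}\qquad
(s,t)=(1,\ \lg\lg n+\lg^\epsilon z).
\end{equation}
Either choice may be fixed until Sec.~\ref{sec:tradeoffs}.

\subsection{LZ77}

The LZ77 parse divides $S$ into $z$ \emph{phrases} from left to right. The
phrase starting at $u$ is $S[u,v]$, where $v\le n$ is as large as possible
such that $S[u,v-1]$ is empty or also occurs at a position $u'<u$. In the
latter case we fix one such occurrence as the \emph{source} of the phrase; it
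may overlap the phrase. The position $v$ is called a \emph{border}.

\section{Anchored Search}\label{sec:search}

We first index an arbitrary string for patterns of a known minimum length.

\begin{lemma}\label{lem:search}
Let $T$ have length $N=O(n)$ and let $\ell$ be a positive integer with
$5\le N/\ell=O(z)$. There is a structure of size $O(sN/\ell)$, not counting
$T$, that reports the $h$ occurrences in $T$ of any pattern of length
$m\ge5\ell$. A query takes $O(m+(1+h)t)$ time, plus the time to read two
substrings of $T$ of length at most $m$.
\end{lemma}

\subsection{Choosing the Anchors}\label{sec:anchors}

Call a string \emph{periodic} if it has a period of at most $\ell$. A
\emph{run} is an inclusion-maximal interval $[a,b]$ of at least $3\ell$
positions such that $T[a,b]$ is periodic. The period of the run is the
smallest period of $T[a,b]$.

\begin{lemma}\label{lem:runs}
Different runs share fewer than $2\ell$ positions, and there are at most
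$N/\ell$ runs.
\end{lemma}
\begin{proof}
Suppose runs with periods $p$ and $q$ share at least $2\ell\ge p+q$ positions.
By Lemma~\ref{lem:period} both have period $q$. They overlap in at least $q$
positions, so their union has period $q$, and by maximality they are equal.
Since runs have length at least $3\ell$, it follows that their first $\ell$
positions form disjoint intervals.
\end{proof}

A \emph{gram} is a substring of $T$ of length $3\ell+1$, and we write
$G_j=T[j,j+3\ell]$. For $q>0$,
\begin{equation}\label{eq:shift}
G_j=G_{j+q}\quad\text{implies that}\quad
T[j,j+q+3\ell]\text{ has period }q.
\end{equation}
Given a total order on the distinct grams and a substring $P$ of $T$ of length
at least $5\ell$, let $\cut{P}$ be the number of characters of $P$ before the
leftmost occurrence of its smallest gram.

We would like a small set of positions that contains $i+\cut{P}$ whenever $P$
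occurs at $i$. This is impossible if $T$ repeats a single letter, so we exempt
some occurrences. An occurrence at $i$ is \emph{leading} unless it lies inside
a run $[a,b]$ of period $p$ and $i\ge a+p$. In the exempt case $P$ also occurs
at $i-p$. Hence the leftmost occurrence of $P$ is always leading.

\begin{lemma}\label{lem:anchors}
There are an order on the grams and a set $A$ of at most $6N/\ell$ gram
positions, called \emph{anchors}, such that $i+\cut{P}\in A$ whenever a string
$P$ of length at least $5\ell$ has a leading occurrence at $i$.
\end{lemma}
\begin{proof}
Call a gram \emph{critical} if it is not periodic but becomes periodic when we
delete its first character, or when we delete its last. Put the critical grams
first in the order, followed by the others in uniformly random order. Let $A$
consist of
\begin{enumerate}
\item[(1)] every $j$ such that $G_j$ is critical;
\item[(2)] for each run, the starting positions of the first two occurrences
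in the run of its smallest gram (or of the only one);
\item[(3)] every $j$ such that $G_{j-\ell},\ldots,G_j$ or
$G_j,\ldots,G_{j+\ell}$ is a sequence of pairwise different non-critical grams
of which $G_j$ is the smallest.
\end{enumerate}
If $G_j$ is critical, its periodic part lies in a run that does not contain
the remaining position. So some run starts at $j+1$ or ends at $j+3\ell-1$.
Thus (1) and (2) together give at most four positions per run. A fixed $j$
satisfies (3) with probability at most $2/(\ell+1)$. By Lemma~\ref{lem:runs}
the expected size of $A$ is at most $6N/\ell$, and we fix an order that meets
this bound.

Now let $P$ have a leading occurrence at $i$, and let $j=i+\cut{P}$. The
occurrence contains at least $2\ell$ consecutive grams, and $G_j$ is smallest
among them.

\emph{Case 1: some gram of $P$ is critical.} Then $G_j$ is critical and (1)
applies.

\emph{Case 2: no gram of $P$ is critical, but one is periodic.} Consecutive
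grams share $3\ell$ positions, so a neighbour of a periodic gram is periodic
or critical. Hence all grams of the occurrence are periodic. Each lies in a
run, and by Lemma~\ref{lem:runs} it is the same run $[a,b]$ for all of them.
Let $p$ be its period. The first $p$ grams of $P$ include every gram of the
run, so $G_j$ is the smallest gram of the run and $\cut{P}<p$. As the
occurrence is leading, $j<a+2p$. By~\eqref{eq:shift}, Lemma~\ref{lem:period}
and the minimality of $p$, equal grams in the run start at least $p$ apart. So
(2) applies.

\emph{Case 3: no gram of $P$ is critical or periodic.} On one side of $G_j$
the occurrence has at least $\ell$ more grams. The nearest $\ell$ of them and
$G_j$ are pairwise different, since by~\eqref{eq:shift} a repeated gram would
be periodic. So (3) applies.
\end{proof}

\subsection{Data Structure}

Take the order and the anchors from Lemma~\ref{lem:anchors}, and take $\phi$
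from Lemma~\ref{lem:kr} with $k=3\ell+1$. We store:
\begin{itemize}
\item a dictionary that maps $\phi(G_j)$ to the rank of $G_j$ in the order,
for $j\in A$;
\item two tries from Lemma~\ref{lem:trie}, one on the strings
$\rev{T[1,j-1]}$ and one on the strings $T[j,N]$, for $j\in A$, with arrays
that map lexicographic ranks back to anchors;
\item a range reporting structure with one point per anchor, whose coordinates
are the ranks of the anchor's two strings;
\item for each anchor $j$, the endpoints and the period of the run containing
$[j,j+3\ell]$, if there is one. It is unique by Lemma~\ref{lem:runs}.
\end{itemize}

\subsection{Searching}

\begin{enumerate}
\item Look up the fingerprints of all substrings of $P$ of length $3\ell+1$,
and stop if none is in the dictionary. Among the substrings found, take the
leftmost one of least rank. Let $c$ be the number of characters before it.
\item Search for $\rev{P[1,c]}$ in the first trie and for $P[c+1,m]$ in the
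second. Report the points in the product of the two intervals.
\item For each anchor $j$ obtained, let $i=j-c$. If a run $[a,b]$ of period
$p$ is stored with $j$ and contains $[i,i+m-1]$, there are two possibilities:
if $i<a+p$, output $i,i+p,i+2p,\ldots$ up to $b-m+1$, and if $i\ge a+p$,
output nothing. If there is no such run, output $i$.
\end{enumerate}

\subsubsection{Correctness}

The trie searches are exact. So, whatever the value of $c$, step~2 finds
precisely the anchors $j$ such that $P$ occurs at $j-c$. In particular nothing
is output if $P$ does not occur in $T$.

Suppose that $P$ occurs. Then every string looked up in step~1 is a gram of
$T$, so no lookup is affected by a collision. The smallest gram of $P$ is in
the dictionary, by Lemma~\ref{lem:anchors} applied to the leftmost occurrence
of $P$. Hence $c=\cut{P}$, and step~2 finds every leading occurrence.

If an occurrence found in step~2 lies in a run, that run is the one stored
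with its anchor. So step~3 outputs the leading occurrences and their shifts by
multiples of the period within the run. These shifts are occurrences, and
every non-leading occurrence is such a shift of exactly one leading
occurrence. Thus each occurrence is output once.

\subsubsection{Complexity}

There are $O(N/\ell)$ anchors and each takes $O(s)$ words. Step~1 takes $O(m)$
time. Step~2 takes $O(m+(1+h)t)$ time and reads one substring of $T$ for each
trie. Step~3 takes $O(h)$ time. This proves Lemma~\ref{lem:search}.

\section{Distinguishing Occurrences}\label{sec:kernels}

Following~\cite{KU}, an occurrence in $S$ is \emph{primary} if it contains a
border and \emph{secondary} otherwise. A secondary occurrence lies in the
copied part of a unique phrase. The corresponding occurrence in the source of
that phrase is its \emph{parent}. The parent starts further left, so the
leftmost occurrence of any nonempty substring is primary~\cite{FT}.

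Let $d$ be a positive integer. The \emph{$d$-windows} of $S$ are
$S[xd+1,\min\{xd+2d,n\}]$ for the integers $0\le x<n/d$. Keep the windows that
contain a border, pad each with $\#$ to length $2d+1$, and concatenate them.
The result is the \emph{kernel} $K_d$. A position of $S$ lies in at most two
windows, so the number $z_d$ of windows kept is at most
$\min\{2z,\lceil n/d\rceil\}$. Summing over powers of two $d<2n$, we get
\begin{equation}\label{eq:sum}
\sum_d z_d\ \le\ \sum_{d\le n/z}2z+\sum_{n/z<d<2n}\frac{3n}{d}
\ =\ O(z\lg(n/z)).
\end{equation}
For each kernel in use we store the $z_d$ starting positions of its windows,
which lets us map positions of $K_d$ to $S$ in constant time. We also store
one predecessor structure on the $z$ borders.

\begin{lemma}\label{lem:kernel}
A pattern of length $m\le d$ has at most $2\,\occ$ occurrences in $K_d$. From
them we can list its primary occurrences in $S$, each once, in
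$O(\occ\lg\lg n)$ time. Every substring of $S$ of length at most $d$ occurs in
$K_d$.
\end{lemma}
\begin{proof}
An occurrence in $K_d$ contains no $\#$, so it lies in one window and maps to
an occurrence in $S$. At most two map to the same one. Every occurrence in $S$
starts among the first $d$ positions of exactly one window. That window
contains it, and is kept if the occurrence is primary. So we retain the
occurrences that start among the first $d$ positions of their window and
contain a border, which one predecessor query decides. The last claim follows
because leftmost occurrences are primary.
\end{proof}

\section{Long Primary Occurrences}\label{sec:long}

Fix an integer $\tau\ge\max\{8,\lg(n/z)\}$. A pattern is \emph{long} if
$m>\tau$. We will apply Lemma~\ref{lem:search} to the kernels. They are too
large to store, so we first show how to read from them.

\subsection{Extraction}

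\begin{lemma}\label{lem:extract}
With $O(z\lg(n/z))$ space, any $m$ consecutive characters of $S$ can be read
in $O(m+\lg(n/z))$ time.
\end{lemma}
\begin{proof}
Let $D$ be the least power of two that is at least $\max\{2,n/z\}$. For
$d=D,D/2,\ldots,2$ we store pointers into $K_d$. Let $U$ be $S$ if $d=D$, and
let $U$ range over the unpadded windows of $K_{2d}$ otherwise. For each
position $x=1,1+d/2,1+d,\ldots$ of $U$, store a position of $K_d$ at which
$U[x,\min\{x+d-1,|U|\}]$ occurs. One exists by Lemma~\ref{lem:kernel}. Any
piece of $U$ of length at most $d/2$ lies inside one of these substrings, so
from its position in $U$ we find an occurrence in $K_d$ in constant time.
There are at most $2z$ pointers for $S$ and at most eight per window. We also
store $K_2$ explicitly. By~\eqref{eq:sum} the space is $O(z\lg(n/z))$.

A query proceeds in rounds $d=D,D/2,\ldots,2$. Round $d$ divides the requested
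string into pieces of length $d/2$, the last possibly shorter, and locates
each piece in $K_d$. In the first round the pieces have known positions in
$S$. In later rounds each piece is part of a piece already located in a window
of $K_{2d}$. So round $d$ takes $O(1+m/d)$ time. After the last round the
pieces are single characters of $K_2$. The total time is $O(m+\lg D)$.
\end{proof}

A substring of $K_d$ of length at most $m\le d$ meets at most two padded
windows. Hence it too can be read in $O(m+\lg(n/z))$ time.

\subsection{Data Structure}

We store the structure of Lemma~\ref{lem:extract}. For every power of two $d$
with $16\le d<2n$ we store the structure of Lemma~\ref{lem:search} for $T=K_d$
and $\ell=d/16$. Here $N=(2d+1)z_d=O(n)$ and $32z_d\le N/\ell\le33z_d$, so the
lemma applies. By~\eqref{eq:sum} the total space is $O(sz\lg(n/z))$.

\subsection{Searching}

Given a long pattern, let $d$ be the power of two with $d/2<m\le d$. Then
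$16\le d<2n$ and $m>8\ell$. We find the occurrences of $P$ in $K_d$ by
Lemma~\ref{lem:search} and obtain the primary occurrences by
Lemma~\ref{lem:kernel}. The two reads from $K_d$ take $O(m)$ time because
$m>\lg(n/z)$. The whole search takes $O(m+(1+\occ)t)$ time.

\section{Short Primary Occurrences}\label{sec:short}

For $m\le\tau$ we use a suffix tree of $K_\tau$. That is, we store $K_\tau$
explicitly, the trie of Lemma~\ref{lem:trie} on its suffixes, and their
starting positions in lexicographic order. This takes $O(z\tau)$ space. One
trie search lists the occurrences of $P$ in $K_\tau$, and
Lemma~\ref{lem:kernel} gives the primary occurrences. The time is
$O(m+\occ\lg\lg n)$.

\section{The Secondary Index}\label{sec:secondary}

The parent relation makes the occurrences of $P$ a forest whose roots are the
primary occurrences. We traverse it as in~\cite{KU}. For each phrase $S[u,v]$
with source $S[u',v']$, store the point $(u',v')$ with the label $u-u'$ in a
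range reporting structure. The sources that contain an occurrence at $i$ are
the points in $[1,i]\times[i+m-1,n]$, and adding their labels to $i$ gives
exactly its children. Starting from the roots, we make one query per
occurrence and meet each secondary occurrence once. The space is $O(sz)$ and
the time is $O(\occ\cdot t)$.

\section{The Compressed Index}

A query finds the primary occurrences by Sec.~\ref{sec:long} or
Sec.~\ref{sec:short}, and then the secondary ones by
Sec.~\ref{sec:secondary}. The time is $O(m+\occ\cdot t)$, plus $O(t)$ if the
pattern is long. In that case $t\le mt/\tau$. We have proved the following.

\begin{theorem}\label{thm:general}
Let $(s,t)$ be either pair in~\eqref{eq:st} and let
$\tau\ge\max\{8,\lg(n/z)\}$ be an integer. Over a polynomially bounded integer
alphabet, $S$ has an index of size $O(z(s\lg(n/z)+\tau))$ with query time
$O(m(1+t/\tau)+\occ\cdot t)$.
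\end{theorem}

\subsection{Trade-offs}\label{sec:tradeoffs}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
From $\lg n\le\lg(n/z)+\lg z$ we get $\lg\lg n=O(\lg(n/z)+\lg\lg z)$.

For (i), apply Thm.~\ref{thm:general} with the first pair in~\eqref{eq:st} and
$\tau=8+\lceil\lg(n/z)+\lg\lg z\rceil$. Then $t/\tau=O(1)$ and the space is
$O(z\lg(n/z)\lg\lg z)$.

For the other parts take the second pair, so that $s=1$ and
$t=O(\lg(n/z)+\lg^\epsilon z)$. With $\tau=8+\lceil\lg(n/z)\rceil$ we have
$t/\tau=O(1+\lg^\epsilon z/\lg(n/z))$ and space $O(z\lg(n/z))$. This gives
(ii) and (iii). With $\tau=8+\lceil\lg(n/z)+\lg^\epsilon z\rceil$ we have
$t/\tau=O(1)$ and space $O(z(\lg(n/z)+\lg^\epsilon z))$. This gives (iv).
\end{proof}

\subsection{Preprocessing}

Construction time is not part of Thm.~\ref{thm:main}, but the simpler index is
no slower to build than the $O(n\lg n+n\tau)$ expected time of~\cite{BEGV}. As
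in~\cite[Lemma~3]{BEGV}, we use that the structures of Lemma~\ref{lem:range}
can be built in $O(k\lg k)$ expected time. They hold $O(z\lg(n/z))=O(n)$
points altogether.

The remaining work takes $O(n)$ expected time for each of the $O(\lg n)$
kernels $T=K_d$, using standard linear-time string
algorithms~\cite{Far,Gus}. The suffix trees of $T$ and $\rev{T}$ give the two
tries by pruning, and the extraction pointers by searching for strings of
total length $O(n)$. They also give integer names for the grams, against which
we check a random choice of $\phi$ by radix sorting. Every run contains a
block $T[x\ell+1,x\ell+2\ell]$, which by Lemma~\ref{lem:period} has the same
smallest period. So we find the runs by computing the smallest period of each
block and extending it with two longest common extension queries. The critical
grams are those that protrude from a run by one position. The other anchors
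are found by scanning the runs and by sliding-window minima. By Markov's
inequality a random order gives $|A|\le12N/\ell$ with probability at least
$1/2$, and we repeat until it does. Adding the parse and the suffix tree of
$K_\tau$, the expected construction time is $O(n\lg n+z\tau)$.

\end{document}
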